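\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,braket,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\tc}[1]{\lVert #1\rVert_{\mathrm{TC}}}
\newcommand{\bA}{\mathtt{A}}
\newcommand{\bC}{\mathtt{C}}
\newcommand{\bG}{\mathtt{G}}
\newcommand{\bT}{\mathtt{T}}

\title{Comparing DNA Sequences with Optimal Distortion Using a\\ Multiscale Spectrum Quantum Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The edit distance with moves (EDM) compares DNA sequences while allowing whole segments to be relocated. Its exact computation is NP-hard, and a permutation-invariant quantum kernel with one qubit per base was recently proposed as a surrogate for it. In this paper, we determine up to a constant factor how well the distance induced by a kernel can approximate EDM on sequences of length $n$. We construct a variational quantum kernel on $O(\log n)$ qubits that encodes substring counts at all dyadic lengths. It has worst-case distortion $O(\log n)$ without any training, whereas every permutation-invariant kernel has distortion $\Omega(n)$. The underlying classical features also improve the $O(\log n\log^* n)$ embedding and approximation bound of Cormode and Muthukrishnan. We then prove that every positive semidefinite kernel, quantum or classical, has distortion $\Omega(\log n)$, by encoding planar optimal transport in DNA sequences. The optimal distortion of EDM is therefore $\Theta(\log n)$, both for kernels and for embeddings into $\ell_1$. All results are theoretical.
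\end{abstract}

\section{Introduction}
Much of comparative genomics rests on measuring how far one DNA sequence is from another. Alignment methods account for changes of single bases \cite{nw}, but genomes also change by relocating long segments. The edit distance with moves (EDM) charges such a relocation as one operation. Computing it exactly is NP-hard \cite{ss}, and the natural greedy algorithm can be off by a polynomial factor \cite{ks}. To our knowledge, the best previous guarantee is due to Cormode and Muthukrishnan \cite{cm}. Following work on related block distances \cite{ms}, they embedded EDM into $\ell_1$ with distortion $O(\log n\log^* n)$.

Quantum kernels \cite{hav} offer another way to compare sequences. Shi, Leoni, Petrillo, Puertas Gallardo and Wang \cite{shi} trained a permutation-invariant kernel on $n$ qubits to imitate EDM. In simulations with $n=8$, it ordered $75.3\%$ of test triplets correctly, against about $60\%$ for their classical baselines. More recently, Yakymenko et al.\ \cite{rotor} gave compact quantum encodings whose fidelity correlates empirically with the Levenshtein distance. Neither approach comes with a worst-case guarantee for EDM.

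Two questions thus remain: (1) which kernel provably follows EDM on all pairs of sequences; (2) what is the best accuracy that any kernel can reach. We answer both, with the following contributions:
\begin{itemize}
\item For question (1), we prove that a weighted sum of substring-count distances approximates EDM within a factor $O(\log n)$ (Theorem \ref{thm:spec}). It can be computed deterministically in time $O(n\log n)$.
\item We turn these counts into a variational quantum kernel with $O(\log n)$ qubits, polynomial circuit size and distortion $O(\log n)$ (Theorem \ref{thm:kernel}).
\item For question (2), we prove that every kernel and every embedding into $\ell_1$ has distortion $\Omega(\log n)$ (Theorem \ref{thm:lower}). We know of no earlier lower bound for EDM that grows with $n$.
\item We show that permutation invariance forces distortion $\Omega(n)$, whatever the circuit depth or training procedure.
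\end{itemize}

Section \ref{prel} gives the definitions and the bound for permutation-invariant kernels. Section \ref{method} builds the model and states its guarantees. Section \ref{anal} proves the matching upper and lower bounds. Section \ref{concl} discusses the scope and limitations of the results.

\section{Preliminary}\label{prel}
Subsection \ref{vqk} recalls quantum kernels, and Subsection \ref{sim} defines EDM and our measure of accuracy. Subsection \ref{perm} explains why permutation invariance has to be given up.

\subsection{Variational Quantum Kernels}\label{vqk}
Let $\Sigma=\{\bA,\bC,\bG,\bT\}$ and $n\ge2$. A \emph{kernel} on $\Sigma^n$ is a function $K(x,y)=\langle\Phi(x),\Phi(y)\rangle$, where $\Phi$ maps into a real Hilbert space. It induces the dissimilarity
\begin{equation}
\rho_K(x,y)=\tfrac12\lVert\Phi(x)-\Phi(y)\rVert^2=\tfrac12K(x,x)+\tfrac12K(y,y)-K(x,y).
\end{equation}
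A parameterized circuit $U(\theta)$ and an encoding circuit $V(x)$ define the variational quantum kernel
\begin{equation}\label{eq:K}
K_\theta(x,y)=\bigl|\bra0U^\dagger(\theta)V^\dagger(y)V(x)U(\theta)\ket0\bigr|^2 .
\end{equation}
Here $\Phi(x)$ is the density matrix of $V(x)U(\theta)\ket0$, and $\rho_{K_\theta}=1-K_\theta$.

\subsection{Similarity between DNA Sequences}\label{sim}
The distance $D_E(x,y)$ is the least number of operations that turn $x$ into $y$. An operation inserts, deletes or substitutes one base, or moves one substring to another position. A dissimilarity $\rho$ has \emph{distortion} at most $\alpha$ if, for some $\lambda>0$,
\begin{equation}\label{eq:dist}
D_E(x,y)\le\lambda\rho(x,y)\le\alpha D_E(x,y)\qquad\text{for all }x,y\in\Sigma^n .
\end{equation}
The distortion of a kernel $K$ is that of $\rho_K$.

This notion is tied to both criteria used in \cite{shi}. Their training target $K=1-D_E/n$ would have distortion $1$. Their order accuracy counts the triplets in which the closer sequence receives the higher score, and a quantum kernel of distortion $\alpha$ satisfies
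\begin{equation}\label{eq:order}
D_E(x,z)>\alpha D_E(x,y)\quad\Longrightarrow\quad K(x,z)<K(x,y).
\end{equation}

For the edit distance without moves, the optimal distortion into $\ell_1$ is $\exp(\Theta(\sqrt{\log n\log\log n}))$, by \cite{or} and the recent preprint \cite{oai}. That lower bound does not carry over to EDM, as the embedding of \cite{cm} shows. See \cite{cormode} for background on embeddings of block distances.

\subsection{The Cost of Permutation Invariance}\label{perm}
The kernel of \cite{shi} is unchanged when the same two positions are swapped in both inputs. It is therefore unchanged by every simultaneous permutation of positions. For $n\ge8$, any kernel with this property has distortion
\begin{equation}\label{eq:perm}
\alpha\ge(n-5)/3 .
\end{equation}
To prove this, let $m=\lfloor n/4\rfloor$ and take
\[
x=\bA^{2m}\bC^{2m},\qquad y=\bA^m\bC^m\bA^m\bC^m,\qquad z=(\bA\bC)^{2m},
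\]
each followed by $\bG^{n-4m}$. Every pair in $\{\bA,\bC\}^2$ occurs $m$ times as $(x_i,y_i)$ and $m$ times as $(x_i,z_i)$. Some permutation thus fixes $x$ and sends $y$ to $z$, so $\rho_K(x,y)=\rho_K(x,z)$. One move turns $x$ into $y$. However, $z$ has $4m-2$ more pairs of unequal neighbors than $x$, and an operation creates at most three. Hence $D_E(x,z)\ge(4m-2)/3$, which gives Equation \eqref{eq:perm}.

\section{Methodology}\label{method}
We keep the circuit layout of Equation \eqref{eq:K} and replace both layers. We first describe the classical features, then the two layers, and finally the guarantees of the assembled model.

\subsection{Method Sketch: Multiscale Spectrum}
Pad a sequence $x$ on both sides with a new symbol $\$$. For a word $w$ of length $q$, let $c^q_x(w)$ be the number of its occurrences in $\$^{q-1}x\$^{q-1}$. We call these occurrences \emph{windows}. A sequence of length $n$ has $n_q=n+q-1$ windows of length $q$.

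Let $Q$ be the least power of two with $Q\ge2n$. The set of scales $\mathcal Q=\{1,2,4,\dots,Q\}$ has $L=\lceil\log_2n\rceil+2$ elements. Define
\begin{equation}
D_q(x,y)=\sum_w\bigl|c_x^q(w)-c_y^q(w)\bigr|,\qquad
\Delta(x,y)=\sum_{q\in\mathcal Q}\frac{D_q(x,y)}q .
\end{equation}
Thus $\Delta$ is the $\ell_1$ distance between the vectors $(c^q_x(w)/q)_{q,w}$ and $(c^q_y(w)/q)_{q,w}$.

A single $D_q$ is Ukkonen's $q$-gram distance \cite{ukk}, and the same counts underlie the spectrum kernel \cite{leslie}. Overlapping substrings at several scales appear in \cite{or}, and division by $q$ appears in measures of compressibility \cite{rrrs,knp}. Our first result is that the sum $\Delta$ controls EDM from both sides.

\begin{theorem}\label{thm:spec}
Let $C_0=4\cdot10^4$. For all $x,y\in\Sigma^n$,
\[
D_E(x,y)/C_0\le\Delta(x,y)\le6L\,D_E(x,y).
\]
Moreover, $\Delta(x,y)$ can be computed deterministically in time $O(n\log n)$.
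\end{theorem}

The right inequality is the usual $q$-gram argument. A move preserves all windows except those that cross one of three junctions, and any other operation affects at most $q$ windows of each sequence. Hence $D_q\le6qD_E$ by the triangle inequality. For the running time, give integer names to the windows of length $2q$ by radix sorting the pairs of names of their halves \cite{kmr}. This takes time $O(n)$ per scale.

The left inequality is the substantial one, and is proved in Subsection \ref{upper}. For now, note that
\begin{equation}\label{eq:one}
\Delta(x,y)\ge1\qquad\text{if }x\ne y .
\end{equation}
Indeed, $Q-n+1$ windows of length $Q$ contain all of $x$, and none of them is a window of $y$. The same holds with the roles exchanged, so $D_Q\ge2(Q-n+1)\ge Q$.

\subsection{Encoding Layer: Fingerprinted Counts}
Storing a window directly could take $\Theta(n)$ qubits, so we use quantum fingerprinting \cite{bcww}. Fix a prime $p$ with $6Q^2<p\le12Q^2$, and identify the five symbols with distinct elements of $\mathbb F_p$. For $t\in\mathbb F_p$, the fingerprint of $w$ is $\sum_iw_it^{i-1}$. Let $c^q_{x,t}(g)$ count the length-$q$ windows of $x$ with fingerprint $g$. The encoding layer acts as $V(x)\ket q\ket0=\ket q\ket{\psi^q_x}$, where
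\begin{equation}
\ket{\psi_x^q}=\frac1{\sqrt{p\,n_q}}\sum_{t\in\mathbb F_p}\sum_{g\in\mathbb F_p}\sum_{r=1}^{c^q_{x,t}(g)}\ket t\ket g\ket r .
\end{equation}
This is a unit vector. Since $\min(a,b)=(a+b-|a-b|)/2$, we have
\begin{equation}\label{eq:overlap}
\langle\psi_y^q|\psi_x^q\rangle=1-\frac{\widetilde D_q}{2n_q},\qquad
\widetilde D_q=\frac1p\sum_{t,g}\bigl|c^q_{x,t}(g)-c^q_{y,t}(g)\bigr| .
\end{equation}
For every pair $x,y$, fingerprinting loses at most a factor of two:
\begin{equation}\label{eq:hash}
D_q/2\le\widetilde D_q\le D_q .
\end{equation}
The upper bound is the triangle inequality. For the lower bound, at most $2n_q\le3Q$ words occur as length-$q$ windows of $x$ or $y$. Two distinct words share a fingerprint for fewer than $Q$ values of $t$. Each of these words $w$ therefore has a fingerprint of its own for at least $p-3Q^2\ge p/2$ values of $t$. For those values it contributes $|c^q_x(w)-c^q_y(w)|$ in full.

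\subsection{Parameterized Layer: Scale Weights}
The parameterized layer has one weight $\theta_q\in[1,B]$ per scale, where $B\ge1$ is a fixed constant. It acts on the scale register by
\begin{equation}
U(\theta)\ket0=\sum_{q\in\mathcal Q}\sqrt{\frac{\theta_qn_q}{qZ_\theta}}\,\ket q,\qquad
Z_\theta=\sum_{q\in\mathcal Q}\frac{\theta_qn_q}q\le B(2n+L).
\end{equation}
The weights can be fitted to data, but the guarantees below hold for all of them. The choice $B=1$ gives a kernel with nothing to train.

\subsection{The Model: Guarantees}
Combining the two layers gives the following.

\begin{theorem}\label{thm:kernel}
The kernel $K_\theta$ uses $5\log_2n+O(\log\log n)$ qubits and polynomially many gates. For all $\theta\in[1,B]^L$ and $x,y\in\Sigma^n$,
\[
\frac{D_E(x,y)}{4C_0}\le Z_\theta\bigl(1-K_\theta(x,y)\bigr)\le6BL\,D_E(x,y).
\]
Its distortion is therefore at most $24C_0BL=O(\log n)$.
\end{theorem}

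\begin{proof}
By Equation \eqref{eq:overlap}, $K_\theta=(1-\eta)^2$ with $\eta=\frac1{2Z_\theta}\sum_q\theta_q\widetilde D_q/q\in[0,1]$. Thus $\eta\le1-K_\theta\le2\eta$, and Equation \eqref{eq:hash} gives
\begin{equation}\label{eq:KD}
\Delta/4\le Z_\theta(1-K_\theta)\le B\Delta .
\end{equation}
Theorem \ref{thm:spec} now yields both inequalities.

The four registers have dimensions at most $L$, $p$, $p$ and $2Q$, which gives the qubit count. A state on $k$ qubits with known amplitudes can be prepared by an explicit circuit of $O(2^k)$ CNOT gates and one-qubit rotations \cite{mott}. The layer $U(\theta)$ is one such preparation, and $V(x)$ consists of $L$ of them, each controlled on a value of $q$. All amplitudes are computable in polynomial time.
\end{proof}

By Equations \eqref{eq:one} and \eqref{eq:KD}, distinct inputs satisfy $1-K_\theta\ge1/(4Z_\theta)$. By the Chernoff bound, $O(n\log(1/\varepsilon))$ runs of the circuit then estimate $1-K_\theta$ within a factor of two, with failure probability at most $\varepsilon$.

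No other design can improve the order of the distortion, even with unlimited qubits, parameters and computation.

\begin{theorem}\label{thm:lower}
Every kernel on $\Sigma^n$, and every embedding of $(\Sigma^n,D_E)$ into $\ell_1$, has distortion at least $10^{-9}\log_2n$.
\end{theorem}

\section{Theoretical Analysis}\label{anal}
Subsection \ref{upper} completes the proof of Theorem \ref{thm:spec}, and Subsection \ref{lower} proves Theorem \ref{thm:lower}. The two proofs are independent. Subsection \ref{results} compares the resulting bounds.

\subsection{Upper Bound: From Spectra to Edit Operations}\label{upper}
We prove $D_E\le C_0\Delta$. The plan is to assemble $x$ and $y$ from single bases by random local merges. Merges that occur in both sequences cancel, and the spectra bound the number that remain.

\paragraph{Cancellation.}
Consider formal integer combinations of symbols $[u]$, one for each nonempty word $u$ over $\Sigma$. Call the combinations $\pm([uv]-[u]-[v])$ and $\pm[a]$, with $a\in\Sigma$, \emph{elementary}. Let $\cost(\xi)$ be the least number of elementary combinations with sum $\xi$. This function is symmetric and subadditive.

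\begin{lemma}\label{lem:cancel}
$D_E(x,y)\le\cost([x]-[y])$.
\end{lemma}

\begin{proof}
Take a shortest representation and rearrange it so that all signs are positive:
\[
[x]+\sum_{i=1}^{m}([u_i]+[v_i])+\sum_j[u'_jv'_j]+\sum_{l=1}^{m_b}[b_l]
=[y]+\sum_{i=1}^{m}[u_iv_i]+\sum_j([u'_j]+[v'_j])+\sum_{l=1}^{m_a}[a_l].
\]
Here $a_l,b_l\in\Sigma$ and $m+m_a+m_b\le\cost([x]-[y])$. The two sides list the same multiset of words. Pair equal words, and draw an arrow from each letter position on the left to the corresponding position on the right. Also draw an arrow from each position of $u_iv_i$, $u'_j$, $v'_j$ on the right to its natural counterpart in $u_i$, $v_i$, $u'_jv'_j$ on the left.

Arrows preserve letters, and all in-degrees and out-degrees are at most one. The sources are the positions of $x$ and the $b_l$. The sinks are the positions of $y$ and the $a_l$. Disjoint paths therefore match the sources bijectively to the sinks.

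The paths from two neighboring positions of $x$ run side by side and end at neighboring positions of $y$, unless they reach the two sides of the junction in some $u_iv_i$. Since the paths are disjoint, each junction separates at most one such pair. Cut $x$ between all separated pairs. This leaves at most $m+1$ blocks, each carried to a substring of $y$ or to one of the $a_l$. Delete the blocks of the second kind, order the others with at most $m$ moves, and insert the at most $m_b$ missing bases.
\end{proof}

\paragraph{Random parsing.}
We use restricted recompression \cite{krrw,knp}, a variant of Je\.z's recompression \cite{jez}. Randomized parsing of this kind goes back to \cite{msu}. The procedure and the two properties in Lemma \ref{lem:parse} are adapted from \cite{krrw,knp}, and we prove them in the form needed here. Unlike in \cite{cm}, the parsing appears only in the analysis and is never computed.

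A \emph{gap} is a place between two neighboring symbols of the padded sequence. We maintain a partition of $x$ into \emph{pieces}, initially its single bases, and call the endpoints of pieces \emph{cuts}. Let $\ell_k=(8/7)^{k-1}$. We perform round $k=1,2,\dots$ as long as $\ell_k\le n$. In round $k$, a piece is \emph{short} if its length is at most $\ell_k$. The round has two steps.
\begin{enumerate}
\item[(a)] Replace each maximal run of $m\ge1$ consecutive short pieces equal to the same word $u$ by one piece $u^m$. Call $u$ its \emph{root}.
\item[(b)] Color all words with fresh independent fair bits. Merge two neighboring pieces if both are still short, the left root has color $0$, and the right root has color $1$.
\end{enumerate}
The merges in step (b) are disjoint. The same colorings are used for $x$ and $y$. The \emph{$r$-context} of a gap consists of the $\lfloor r\rfloor$ symbols on each side of it, with as much padding as necessary.

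\begin{lemma}\label{lem:parse}
(i) For fixed colorings, the $16\ell_k$-context of a gap determines whether a cut is removed there in round $k$, in which step, and between which two words.

(ii) For an interval $J$ of gaps, the expected number of cuts in $J$ after $k-1$ rounds is at most $2+4|J|/\ell_k$.
\end{lemma}

\begin{proof}
(i) Initially, the $1$-context determines whether a gap is a cut. What a step of round $k$ does at a gap depends only on the symbols, and the current and earlier cuts, within distance $\ell_k$. Each step thus enlarges the required context by at most $\ell_k$. Finally, $1+2\sum_{i\le k}\ell_i\le16\ell_k$.

(ii) The claim is trivial for $k=1$. Suppose that $N$ cuts remain in $J$ after step (a) of round $k$. At most $|J|/\ell_k$ of the pieces between them are not short. Hence at least $N-2-2|J|/\ell_k$ of these cuts separate two short pieces. Such pieces have different roots by maximality, so each of these cuts is removed with probability $1/4$. By induction, the expected number of cuts left is at most
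\[
\frac34\Bigl(2+\frac{4|J|}{\ell_k}\Bigr)+\frac12+\frac{|J|}{2\ell_k}=2+\frac{4|J|}{\ell_{k+1}}.\qedhere
\]
\end{proof}

\paragraph{Events.}
We record the parsing by three kinds of events, each anchored at a gap.
\begin{itemize}
\item $\mathrm{pair}(k,u,v)$: step (b) of round $k$ removes a cut between $u$ and $v$. The anchor is that cut.
\item $\mathrm{link}(k,u)$: step (a) of round $k$ removes a cut between two copies of $u$. The anchor is that cut.
\item $\mathrm{run}(k,u,m)$: step (a) of round $k$ merges a maximal run of $m\ge2$ copies of $u$. The anchor is its leftmost removed cut.
\end{itemize}
For an event type $\tau$, let $\delta(\tau)$ be its number of occurrences in $x$ minus its number in $y$. We claim that
\begin{equation}\label{eq:events}
D_E(x,y)\le12+D_1(x,y)+2\,\E\sum_\tau|\delta(\tau)| .
\end{equation}

Let $P_0(x)$ and $P(x)$ be the formal sums of the initial and final pieces. Summing over all merges gives
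\begin{align*}
P(x)-P(y)=P_0(x)-P_0(y)&+\sum_{k,u,v}\delta(\mathrm{pair}(k,u,v))\,([uv]-[u]-[v])\\
&+\sum_{k,u}\sum_{m\ge2}\delta(\mathrm{run}(k,u,m))\,([u^m]-m[u]).
\end{align*}
The term $P_0(x)-P_0(y)$ costs at most $D_1$, and each pair term costs at most $|\delta(\mathrm{pair}(k,u,v))|$.

For the runs, fix $k$ and $u$, and put $a_m=\delta(\mathrm{run}(k,u,m))$ and $b=\sum_mma_m$. A run of $m$ copies contains $m-1$ links, so $b=\delta(\mathrm{link}(k,u))+\sum_ma_m$. The combination $\sum_ma_m[u^m]-b[u]$ is a signed sum of $\sum_m|a_m|+|b|$ powers of $u$. Its positive and negative terms have the same total length. Merging all positive terms into one word, and all negative terms into one word, therefore makes them cancel. Its cost is thus at most
\[
\sum_m|a_m|+|b|\le2\sum_m|a_m|+|\delta(\mathrm{link}(k,u))| .
\]
Finally, by Lemma \ref{lem:parse}(ii), at most $6$ interior cuts of $x$ survive in expectation. Hence $\E\cost([x]-P(x))\le6$, and likewise for $y$. Lemma \ref{lem:cancel} now gives Equation \eqref{eq:events}.

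\paragraph{Counting events by windows.}
Define the \emph{size} $\sigma$ of a pair or link type as $\ell_k$, and that of a run type as $\max(\ell_k,m|u|)$. Then $1\le\sigma\le n$. Whether a type of size $\sigma$ occurs at a gap is determined by the $17\sigma$-context. For pairs and links, this is Lemma \ref{lem:parse}(i). It follows for runs because $\mathrm{run}(k,u,m)$ occurs at gap $i$ exactly when $\mathrm{link}(k,u)$ occurs at $i+j|u|$ for $0\le j\le m-2$, but not for $j=-1$ or $j=m-1$.

For a power of two $s\le Q/2$, let $\mathcal T_s$ be the set of types with $s/2<\sigma\le s$, and put $q=64s$. Number the gaps of a length-$q$ window from $0$ to $64s$. Call the $30s$ gaps with numbers in $(17s,47s]$ \emph{central}. Their $17s$-contexts lie inside the window. For fixed colorings and $\tau\in\mathcal T_s$, the number $N_\tau(w)$ of occurrences of $\tau$ at central gaps therefore depends only on the word $w$ in the window. Every anchor is central in exactly $30s$ windows, so
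\begin{equation}\label{eq:window}
30s\,\delta(\tau)=\sum_w\bigl(c^q_x(w)-c^q_y(w)\bigr)N_\tau(w).
\end{equation}

For each word $w$ that is a window of $x$ or $y$, we have
\begin{equation}\label{eq:548}
\E\sum_{\tau\in\mathcal T_s}N_\tau(w)\le548 .
\end{equation}
To see this, fix one occurrence of $w$ and split the events into two groups.

Events with $\ell_k>s/2$ are anchored at cuts that are present when the first such round begins. By Lemma \ref{lem:parse}(ii), the expected number of these central cuts is at most $2+240$. A cut is removed only once, so it anchors at most two events. This group contributes at most $484$.

All other events are runs with length in $(s/2,s]$. If two distinct runs overlap, the earlier one lies inside a single copy of the root of the later one, and is at most half as long. The runs in this group are therefore disjoint. They lie within $32s$ consecutive symbols, so there are at most $64$ of them. This proves Equation \eqref{eq:548}.

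The counts $c^q_x$ and $c^q_y$ do not depend on the colorings. Equations \eqref{eq:window} and \eqref{eq:548} thus give
\[
\E\sum_{\tau\in\mathcal T_s}|\delta(\tau)|\le\frac{548}{30s}D_q\le1170\,\frac{D_q}q .
\]
At most five of the lengths $q=64s$ exceed $Q$, and each of those has $D_q/q\le2n_q/q\le3$. Substituting into Equation \eqref{eq:events}, we obtain
\[
D_E\le12+D_1+2340(\Delta-D_1+15)\le2340\,\Delta+35112 .
\]
For $x\neq y$, this is at most $C_0\Delta$ by Equation \eqref{eq:one}. The case $x=y$ is trivial, so Theorem \ref{thm:spec} is proved.

\subsection{Lower Bound: Arbitrary Kernels for Comparison}\label{lower}
Naor and Schechtman \cite{ns} showed that optimal transport on an $S\times S$ grid needs distortion $\Omega(\sqrt{\log S})$ in $L_1$. Gartland and Ostrovskii \cite{go} recently obtained the sharp bound $\Omega(\log S)$; see also \cite{gory}. Our main new step is to realize this transport metric, with constant distortion, by DNA sequences of polynomial length. We then reduce an arbitrary kernel on these sequences to a random linear functional, and apply an inequality of the Gartland--Ostrovskii type.

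Let $S=2^h$ with $h\ge3$, and let $\mathcal V=\{0,\dots,S-1\}^2$ be the grid graph. For $z\in\mathbb R^{\mathcal V}$ with sum zero, let $\tc z$ be the least cost of transporting its positive part to its negative part, with distances measured in $\ell_1$. We use two standard facts. Integer vectors have integer optimal transport plans, and $\tc z\ge\langle g,z\rangle$ for every $1$-Lipschitz function $g$.

\paragraph{Encoding the grid.}
Write bits as $\bA$ and $\bC$, and let $\mathrm{rev}(i)$ reverse the $h$-bit expansion of $i$, as in the van der Corput sequence. For $v=(a,b)\in\mathcal V$, the word $W(v)$ consists of $S$ \emph{cells}, numbered $i=0,\dots,S-1$. Cell $i$ has length $h+3$ and reads
\[
\bG,\qquad\text{the $h$ bits of }i,\qquad\mathbf 1[\mathrm{rev}(i)<a],\qquad\mathbf 1[\mathrm{rev}(i)<b].
\]
A unit step in the grid changes exactly one base of $W(v)$. On the other hand,
\begin{equation}\label{eq:vdc}
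W(v)\text{ and }W(v')\text{ agree on }r\ge1\text{ consecutive cells}\quad\Longrightarrow\quad\lVert v-v'\rVert_1\le8S/r .
\end{equation}
Indeed, $r$ consecutive indices contain an aligned dyadic interval of some length $2^j>r/4$. On this interval, $\mathrm{rev}$ takes every value in $\{0,\dots,S-1\}$ of one residue class modulo $S/2^j$. If $v$ and $v'$ differed by $S/2^j$ or more in some coordinate, one of these values would distinguish them. Each coordinate therefore differs by less than $4S/r$.

For a multiset $\mu$ of $N$ grid points, let $X(\mu)$ concatenate their words in lexicographic order of the points. We assume $n\ge NS(h+3)$ and append copies of $\bT$ up to length $n$.

\begin{lemma}\label{lem:emd}
For multisets $\mu,\nu$ of $N$ grid points,
\[
\tc{\mu-\nu}/70\le D_E(X(\mu),X(\nu))\le2\tc{\mu-\nu}.
\]
\end{lemma}

\begin{proof}
Moving one point by a unit step takes one substitution, followed by at most one move to restore the order. This gives the upper bound.

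For the lower bound, let $\mu\ne\nu$ and follow the bases of $X(\mu)$ through an optimal sequence of $d\ge1$ operations. Mark each original base that is deleted or substituted, and each original gap that is cut by a move or an insertion. There are at most $3d$ marks. They leave at most $3d+1$ unmarked blocks, which reappear as disjoint substrings of $X(\nu)$. All but at most $3d$ cells lie inside a block. Since $\bG$ occurs only at the start of a cell, each such cell is carried to an identical cell of $X(\nu)$. Match the remaining cells arbitrarily.

Give each cell mass $1/S$, located at the grid point of its word. The matching of cells is then a transport plan from $\mu$ to $\nu$. The arbitrarily matched cells cost at most $2$ each.

Group the other cells into \emph{fragments}, each consisting of the cells in one block and one word $W(v)$. A fragment has consecutive indices, so it is carried into a single word $W(v')$. If it has all $S$ cells, then $v=v'$ and it costs nothing. If it has $r<S$ cells, it costs at most $(r/S)(8S/r)=8$ by Equation \eqref{eq:vdc}. A block contains at most two fragments of the latter kind. The total cost is at most $6d+16(3d+1)\le70d$.
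\end{proof}

\paragraph{From a kernel to a random function.}
For $f:\mathcal V\to\mathbb R$, let $\TV(f)$ be the sum of $|f(v)-f(v')|$ over all grid edges $vv'$. The next lemma is a finite version of classical averaging and Fourier arguments for negative definite functions \cite{bdk,amm}; related arguments are used for sketching in \cite{akr}. What matters here is that polynomially many points suffice.

\begin{lemma}\label{lem:linear}
Suppose that $n\ge S^8$ and that some kernel on $\Sigma^n$ has distortion at most $\alpha$. Put $\Gamma=142\alpha$. Then there is a random function $f:\mathcal V\to\mathbb R$ with
\begin{equation}\label{eq:tv}
\E\TV(f)\le\frac{64\,\Gamma\ln S}{S^2},
\end{equation}
such that every $z\in\mathbb Z^{\mathcal V}$ with sum zero and $\tc z\ge S^3/32$ satisfies
\begin{equation}\label{eq:test}
\E|\langle f,z\rangle|\ge\frac{\ln S}{128S}-\frac{28\,\Gamma}{S^2}.
\end{equation}
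\end{lemma}

\begin{proof}
Let $M=S^4$ and $N=MS^2$, so that $NS(h+3)\le S^8\le n$. Fix a vertex $o$, and let $\mathcal B=\{0,\dots,M-1\}^{\mathcal V\setminus\{o\}}$. Regard each $\mu\in\mathcal B$ as a multiset of $N$ points by placing the missing points at $o$. Similarly, identify vectors indexed by $\mathcal V\setminus\{o\}$ with zero-sum vectors on $\mathcal V$ when they represent differences. By Lemma \ref{lem:emd}, a multiple $\rho(\mu,\nu)$ of $\rho_K(X(\mu),X(\nu))$ satisfies
\[
\tc{\mu-\nu}\le\rho(\mu,\nu)\le140\alpha\tc{\mu-\nu}.
\]

Since $\rho$ is a squared Euclidean distance, the Gaussian matrix $(e^{-\rho(\mu,\nu)/M})_{\mu,\nu}$ is positive semidefinite. For integer $z$, define
\[
\varphi(z)=\frac1{|\mathcal B|}\sum_{\substack{\mu,\nu\in\mathcal B\\ \mu-\nu=z}}e^{-\rho(\mu,\nu)/M}.
\]
Consider $\omega\in(\mathbb R/2\pi\mathbb Z)^{\mathcal V}$ with $\omega_o=0$. The trigonometric polynomial $\sum_z\varphi(z)e^{-i\langle\omega,z\rangle}$ is nonnegative by positive semidefiniteness, and its mean is $\varphi(0)=1$. Draw $\omega$ with this density. Then $\E\cos\langle\omega,z\rangle=\varphi(z)$.

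The fraction of $\nu\in\mathcal B$ with $\nu+z\notin\mathcal B$ is at most $\lVert z\rVert_1/M\le2\tc z/M$. Since $\alpha\ge1$, it follows that
\begin{equation}\label{eq:char}
1-e^{-\tc z/M}\le\E\bigl(1-\cos\langle\omega,z\rangle\bigr)\le\Gamma\tc z/M .
\end{equation}

For an oriented edge $e=vv'$, let $\omega_e\in(-\pi,\pi]$ represent $\omega_v-\omega_{v'}$. For $0<\beta\le1$, we claim that
\begin{equation}\label{eq:tail}
\Pr(|\omega_e|\ge\beta)\le\frac{7\Gamma}{\beta M}.
\end{equation}
Let $T=\lceil2\pi/\beta\rceil$ and $Y=\frac1T\sum_{t=0}^{T-1}(1-\cos t\omega_e)\ge0$. Equation \eqref{eq:char} gives $\E Y\le\Gamma(T-1)/(2M)\le\pi\Gamma/(\beta M)$. If $|\omega_e|\ge\beta$, summing the geometric series gives $|\sum_t\cos t\omega_e|\le\pi/\beta\le T/2$, so $Y\ge1/2$. Markov's inequality proves the claim.

Let $\mathcal G$ be the event that $|\omega_e|<1$ for all edges. There are fewer than $2S^2$ edges, so $\mathcal G$ fails with probability at most $14\Gamma/S^2$. On $\mathcal G$, the sum of $\omega_e$ around a unit square is a multiple of $2\pi$ with absolute value below $4$, and hence is zero. There is then a real function $f$ with $f(o)=0$ and $f(v)-f(v')=\omega_e$ on every edge. It satisfies $f\equiv\omega\pmod{2\pi}$. Outside $\mathcal G$, set $f=0$. By Equation \eqref{eq:tail}, each edge has
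\[
\E|f(v)-f(v')|\le\frac1M+\int_{1/M}^1\frac{7\Gamma}{\beta M}\,d\beta\le\frac{8\Gamma\ln M}M .
\]
Summing over the edges gives Equation \eqref{eq:tv}.

Now let $z$ be as in the statement, and let $t\in\{1,\dots,S\}$. Apply Equation \eqref{eq:char} to $tz$, use $1-e^{-a}\ge a/2$ on $[0,1]$, and subtract the contribution from outside $\mathcal G$. This gives
\[
\E\bigl(1-\cos(t\langle f,z\rangle)\bigr)\ge\frac t{64S}-\frac{28\Gamma}{S^2}.
\]
The periodic function $\sum_{t\ge1}(1-\cos ta)/t^2$ equals $\pi|a|/2-a^2/4$ for $|a|\le\pi$, so it is at most $2|a|$ for all real $a$. Therefore
\[
2\,\E|\langle f,z\rangle|\ge\sum_{t=1}^S\frac1{t^2}\Bigl(\frac t{64S}-\frac{28\Gamma}{S^2}\Bigr)\ge\frac{\ln S}{64S}-\frac{56\Gamma}{S^2}.\qedhere
\]
\end{proof}

\paragraph{An inequality across scales.}
For each of the $h$ values $s=2,4,\dots,S$, partition $\mathcal V$ into a family $\mathcal R_s$ of $s\times s$ tiles. For a tile $R$, let $H_R$ be $1$ on its left half, $-1$ on its right half and $0$ elsewhere. The following lemma is a Haar-function form of the Sobolev inequality in \cite{go}. We include a proof for completeness, using the same reduction to connected sets.

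\begin{lemma}\label{lem:sob}
Every $f:\mathcal V\to\mathbb R$ satisfies
\[
\sum_s\frac1s\Bigl(\sum_{R\in\mathcal R_s}\langle f,H_R\rangle^2\Bigr)^{1/2}\le7\TV(f).
\]
\end{lemma}

\begin{proof}
The left side is a seminorm that vanishes on constants. Up to a constant, $f$ is the integral of the indicators of its superlevel sets, and $\TV(f)$ is the integral of their variations. It thus suffices to treat $f=\mathbf 1_F$.

The variation of $\mathbf 1_F$ is additive over the components of $F$, so we may assume that $F$ is connected. We then apply the same splitting to $\mathbf 1_{\mathcal V\setminus F}$, whose components all have connected complements. Hence we may assume that $F$ and its complement are both connected and nonempty.

Let $b=\TV(\mathbf 1_F)$ be the number of boundary edges. They form a minimal cut, and hence a cycle in the planar dual. They can therefore be listed so that consecutive edges lie on a common unit square. Any $s$ consecutive edges in this list have midpoints in a box of side less than $s$. Thus at most $4\lceil b/s\rceil$ tiles of $\mathcal R_s$ contain a boundary edge. Only these tiles can have $\langle\mathbf 1_F,H_R\rangle\ne0$, and this number is at most $s^2/2$ in absolute value. The scales $s\le b$ contribute at most
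\[
\sum_{s\le b}\frac s2\sqrt{8b/s}=\sum_{s\le b}\sqrt{2bs}\le5b .
\]

If there is a scale $s>b$, then $b<S$, so some row and some column contain no boundary edge. They intersect, so after possibly replacing $F$ by its complement, both lie outside $F$. Every row or column that meets $F$ then contains a boundary edge, and hence $|F|\le b^2$. The scales $s>b$ contribute at most $\sum_{s>b}b^2/s\le2b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
A finite $\ell_1$ metric is a nonnegative combination of cut metrics, and hence a squared Euclidean distance. It therefore suffices to treat kernels. Distortion is always at least $1$, so we may assume $n\ge2^{24}$. Put $h=\lfloor(\log_2n)/8\rfloor$ and $S=2^h$, and take $f$ from Lemma \ref{lem:linear}.

For independent fair signs $\varepsilon_R$, independent also of $f$, define the zero-sum integer vectors
\[
z_s=\frac Ss\sum_{R\in\mathcal R_s}\varepsilon_RH_R .
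\]
For every choice of signs, $\tc{z_s}\ge S^3/32$. To check this, replace each grid point by the unit square centered at it, so that each half tile becomes an $(s/2)\times s$ rectangle. On each rectangle, let $g$ be the distance to its boundary, with the sign of $z_s$. The function $g$ is $1$-Lipschitz. On each rectangle, $|g|$ is concave, so its sum over the grid points is at least its integral. Moreover, $|g|\ge s/8$ on three eighths of the area. Thus
\[
\tc{z_s}\ge\langle g,z_s\rangle\ge\frac Ss\cdot\frac{3S^2}8\cdot\frac s8\ge\frac{S^3}{32}.
\]

By the Cauchy--Schwarz inequality and Lemma \ref{lem:sob}, every fixed $f$ satisfies
\[
\sum_s\E_\varepsilon|\langle f,z_s\rangle|\le\sum_s\frac Ss\Bigl(\sum_{R\in\mathcal R_s}\langle f,H_R\rangle^2\Bigr)^{1/2}\le7S\TV(f).
\]
Averaging over $f$ and using Equations \eqref{eq:tv} and \eqref{eq:test} gives
\[
h\Bigl(\frac{\ln S}{128S}-\frac{28\Gamma}{S^2}\Bigr)\le\frac{448\,\Gamma\ln S}S .
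\]
Since $\ln S=h\ln2$ and $S\ge8$, this implies
\[
\frac h{128}\le\Gamma\Bigl(448+\frac{28}{S\ln2}\Bigr)\le454\cdot142\,\alpha .
\]
Hence $\alpha\ge10^{-7}h\ge10^{-9}\log_2n$.
\end{proof}

\subsection{Results}\label{results}
Table \ref{tab} collects the bounds. Theorems \ref{thm:spec}--\ref{thm:lower} together show that the least distortion of EDM on $\Sigma^n$ is $\Theta(\log n)$ for quantum kernels, for arbitrary kernels and for embeddings into $\ell_1$.

\begin{table}[ht]
\centering
\begin{tabular}{lccl}
\toprule
\textbf{Model}&\textbf{Distortion}&\textbf{Qubits}&\textbf{Source of the bound}\\
\midrule
Permutation-invariant kernel \cite{shi}&$\Omega(n)$&$n$&Equation \eqref{eq:perm}\\
Edit-sensitive parsing&$O(\log n\log^*n)$&classical&\cite{cm}\\
Multiscale spectrum $\Delta$&$O(\log n)$&classical&Theorem \ref{thm:spec}\\
Multiscale spectrum kernel $K_\theta$&$O(\log n)$&$O(\log n)$&Theorem \ref{thm:kernel}\\
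Any kernel or $\ell_1$ embedding&$\Omega(\log n)$&any&Theorem \ref{thm:lower}\\
\bottomrule
\end{tabular}
\caption{Worst-case distortion of EDM on DNA sequences of length $n$.}
\label{tab}
\end{table}

The number of qubits also has optimal order among kernels that separate distinct sequences by an inverse-polynomial amount. Suppose that a kernel of the form \eqref{eq:K} on $k$ qubits has $1-K(x,y)\ge n^{-c}$ for all $x\neq y$, where $c>0$ is a constant. Its $4^n$ states are unit vectors in a real space of dimension $2^{k+1}$, with mutual distances at least $n^{-c/2}$. Comparing volumes gives $4^n\le(3n^{c/2})^{2^{k+1}}$, and so $k\ge\log_2n-O(\log\log n)$.

\section{Discussion and Conclusion}\label{concl}
We have determined the order of the best distortion with which a kernel can represent EDM. Replacing permutation invariance by substring counts at all dyadic scales reduces the distortion from at least linear to logarithmic, and the number of qubits from $n$ to $O(\log n)$. By Equation \eqref{eq:order}, the resulting kernel correctly orders every triplet whose two distances differ by a sufficiently large logarithmic factor.

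These guarantees are asymptotic, and the constants are large and have not been optimized. We have run no experiments, and we make no claim about order accuracy on the length-$8$ benchmark of \cite{shi}. The circuits have polynomial size but are not designed for present noisy devices. They also give no computational speedup, since $\Delta$ is classically computable in near-linear time. In fact, Theorems \ref{thm:spec} and \ref{thm:lower} show that a quantum kernel can improve on the distortion of a classical one by at most a constant factor.

The lower bound concerns the dissimilarity induced by a kernel. It does not cover arbitrary nonlinear processing of the kernel value, average performance on a particular data set, or algorithms that examine both sequences jointly. Whether such an algorithm can approximate EDM within $o(\log n)$ in polynomial time is left open. Another direction for future work is to fit the scale weights to genomic data, since training within the allowed range preserves the worst-case guarantee.

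\end{document}
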